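# Infinite null cones with large and slowly decaying curvature flux

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Klainerman and Rodnianski [KR1, KR2] controlled the geometry of a finite vacuum null hypersurface by its $L^2$ curvature flux. Wang [W] treated cones with a vertex, Shao [Sh] simplified the analysis, and Czimek and Graf [CG] treated the canonical foliation.

For infinite cones, the best result I know at this regularity is that of Alexakis and Shao [AS, Theorem 5.3], on which their Bondi energy bounds [AS2] rest. With $s\ge1$ the affine parameter, it assumes nearly Schwarzschild data on the initial sphere and
$$\|s^2\alpha\|_{L^2}+\|s^2\beta\|_{L^2}+\|s(\rho-\rho_{\rm Schw})\|_{L^2}+\|s\sigma\|_{L^2}+\|\underline\beta\|_{L^2}\ll1 .$$
Stability theorems for Minkowski space with slower decay, such as [B, S], also control derivatives of the curvature.

Alexakis and Shao raise two questions. Can Schwarzschild be replaced by Kerr, or by a general asymptotically flat background? Can the hypothesis on $\alpha$, whose smallness "seems to be necessary", be removed?

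This paper contains their theorem as a special case, improves it in three ways, and answers both questions.

1. **Weights.** The weight $s^{1/2+\kappa}$ on $\alpha,\beta,\rho,\sigma$ suffices for any $\kappa>0$, and the result is false for $\kappa=0$. In pointwise terms, the required decay of $\alpha,\beta$ drops from $s^{-7/2-}$ to $s^{-2-}$. The component $\underline\beta$ may grow at any polynomial rate.
2. **Large flux.** Only one curvature component, either $\alpha$ or $\beta$, must be close to its background value. The others need only be bounded by an arbitrary given constant.
3. **Backgrounds.** The background may be any smooth asymptotically conical vacuum cone, for instance in Kerr with any angular momentum.

Thus $\alpha$ need not be small. Some bound on it is necessary, however: without one, focal points can form arbitrarily early while all the other hypotheses hold.

I use several ideas of [KR1, KR2]: Besov norms, the mass aspect function, the renormalization of $\underline\beta$, and trading null derivatives for angular ones. Parallel frames and their $L^4$ connection come from [Sh]. The new tools are a space built from a Haar decomposition along the generators (§3) and an elliptic estimate in that space with a free parameter (§4).

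## 2. Setting and results

### Rescaled equations

A *cone* is a smooth null hypersurface $\mathcal N=[1,s_{\max})\times S$, with $S=\mathbb S^2$ and $s_{\max}\le\infty$, lying in or on the boundary of a smooth four-dimensional vacuum spacetime. The curves $s\mapsto(s,x)$ are its affinely parametrized generators. The metrics $g_s$, the connection coefficients $\chi,\underline\chi,\zeta$, the mass aspect $\mu$ and the curvature components are as in [AS, §4].

Put $t=\log s$ and $\gamma=s^{-2}g_s$. A dot denotes $\partial_t$. Choose an orientation-preserving bundle isometry $E(0)$ from $TS$ with the round metric to $TS$ with $\gamma(0)$. Transport it by $\dot E=-\frac12\gamma^{-1}\dot\gamma E$.

We pull back all horizontal tensors by $s^{-1}E$. Contractions are then taken with the round metric, and covariant differentiation along the generators becomes $\partial_s$. If $\partial$ is the round connection, Koszul's formula shows that the connection of $\gamma$ becomes
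$$\nabla U=E\diamond\partial U+\omega\diamond U,\qquad \omega=E^{-1}\diamond E\diamond\partial E .$$
Here $U\diamond V$ and $\diamond U$ denote universal bilinear and linear expressions formed with the round metric and area form. A hat denotes the traceless part. Set
$$H=s\chi-\mathbf 1,\quad \theta=\operatorname{tr}H,\quad Z=s\zeta,\quad \underline H=s\underline\chi+\mathbf 1,\quad M=s^2\mu,$$
$$(A,B,R_1,R_2,\underline B)=s^2(\alpha,\beta,\rho,\sigma,\underline\beta),\qquad W=(M,\nabla Z,H,H\otimes\underline H,Z\otimes Z).$$

Write $R=(R_1,R_2)$, $\mathcal D=(\operatorname{div},\operatorname{curl})$ and $\mathcal D'R=-\nabla R_1+{}^\star\nabla R_2$. Let $K$ be the Gauss curvature of $\gamma$. The null structure equations ([AS, §4.2], [L, §2.2]) become
$$\dot E=-EH,\qquad \dot H+H=-H^2-A,\qquad \dot Z+Z=-2HZ-B,\tag{1}$$
$$\operatorname{div}\hat H+\hat HZ=\tfrac12\nabla\theta+(1+\tfrac12\theta)Z-B,\tag{2}$$
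$$\mathcal DZ=(-R_1-M,R_2)+\hat H\diamond\hat{\underline H},\tag{3}$$
$$\dot{\underline H}=\diamond\nabla Z+H+R_1\mathbf 1+H\diamond\underline H+2Z\otimes Z=\diamond W,\tag{4}$$
$$\dot M+M=H\diamond W+2Z\cdot(\nabla\theta-B)+3|Z|^2,\tag{5}$$
$$\dot{\underline B}=\mathcal D'R-\theta\underline B+Z\diamond R+2\hat{\underline H}B,\tag{6}$$
$$K=-R_1+\tfrac12\hat H\cdot\hat{\underline H}-\tfrac14(\theta+2)(\operatorname{tr}\underline H-2),\qquad \underline B=\diamond\nabla\underline H+\diamond Z+\underline H\diamond Z.\tag{7}$$
The second form of (4) uses (3). Eliminating $B$ by (1) or (2) gives
$$\operatorname{div}\hat H-\tfrac12\nabla\theta=\dot Z+2Z+H\diamond Z,\tag{8}$$
$$\dot M+M=H\diamond W+Z\diamond\nabla H+Z\diamond Z,\tag{9}$$
$$(\partial_t+1)(M-|Z|^2)=H\diamond W+2Z\cdot\nabla\theta+Z\diamond Z,\tag{10}$$
$$\mathcal D'R=\partial_t(\underline B+2\hat{\underline H}Z)+\theta\underline B+Z\diamond(R,W,\underline H).\tag{11}$$

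### Reference cones

A *reference cone* is an infinite cone with $\|H(t)\|_{C^k(S)}\le C_ke^{-t}$ for every $k$. No smallness is assumed. The condition holds whenever $\gamma$ extends as a smooth family of metrics to $1/s=0$. It therefore covers every cone that reaches a smooth null infinity with no caustic up to and including infinity, in particular such cones in Kerr.

The next lemma, with $\phi=e^{-t}$, bounds the other fields of a reference cone. In it, $O(\cdot)$ means a bound in every $C^k(S)$.

**Lemma 1.** Let $0<\phi(t)\le1$, $\int_0^\infty\phi\le2$ and $\dot\phi\ge-\phi$. Suppose $H=O(\phi)$. Suppose also that $E^{\pm1},\underline H=O(1)$ and $Z,M=O(\phi)$ at $t=0$. Then for all $t$,
$$E^{\pm1},\underline H,\underline B=O(1),\qquad Z,W,R,B,\dot{\underline H}=O(\phi).$$

*Proof.* Apply Gronwall's inequality, inductively in the number of angular derivatives, to (1) for $E^{\pm1}$ and to (8) for $Z/\phi$. Then (4) and (9) form a linear system for $(\underline H,M/\phi)$. Its coefficients and sources are $O(\phi)$, apart from the damping term $-(1+\dot\phi/\phi)M/\phi$. So its solution is $O(1)$. Equations (2), (3), (4) and (7) give the rest. ∎

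### Statements

Reference quantities carry a subscript $*$. Lower-case letters denote differences:
$$(h,\vartheta,z,\underline h,m,w,a,b,r,\underline b)=(H-H_*,\ \theta-\theta_*,\ Z-Z_*,\ \dots,\ \underline B-\underline B_*).$$
Let $\mathsf H^q$ and $\mathsf B^i=B^i_{2,1}$ be the Sobolev and Besov spaces of the round sphere.

Fluxes in the hypotheses use the measure $dt\,dA_\gamma$. Thus $\|e^{\kappa t}A\|_{L^2}=\|s^{1/2+\kappa}\alpha\|_{L^2(\mathcal N)}$, and likewise for the other components.

**Theorem A.** Fix a reference cone and numbers $0<\kappa'<\kappa\le\frac12$, $n\ge0$, $\Lambda\ge1$. There are $\varepsilon_0,C>0$ with the following property. Let $0<\varepsilon\le\Gamma\le\Lambda$ and $\varepsilon\le\varepsilon_0$. Suppose a cone satisfies
$$\|e^{\kappa t}(a,b,r)\|_{L^2}+\|e^{-nt}\underline b\|_{L^2}\le\Gamma .$$
Suppose that at $t=0$ we have $|E^{-1}|\le\Lambda$ and
$$\|E-E_*\|_{\mathsf H^{3/2}}+\|z\|_{\mathsf H^{1/2}}+\|(\underline h,m)\|_{\mathsf B^0}\le\Gamma,\qquad \|h\|_{\mathsf H^{1/2}}+\|\vartheta\|_{\mathsf B^1}\le\varepsilon.\tag{12}$$
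Finally, suppose that **one** of the following holds:

- **(α)** $\|e^{\kappa t}a\|_{L^2}\le\varepsilon$;
- **(β)** $\|e^{\kappa t}b\|_{L^2}+\|z(0)\|_{L^2}+\|(E-E_*)(0)\|_{\mathsf H^{3/2}}\le\varepsilon$.

Then:

**(i)** We have $|E^{\pm1}|\le C$, so no focal point forms at a finite $s_{\max}$. Moreover $\|(E-E_*)(t)\|_{\mathsf B^1}\le C\Gamma$ and
$$\|e^{\kappa't}\vartheta\|_{L^\infty}+\|e^{\kappa't}h\|_{L^\infty_xL^2_t}\le C\varepsilon^{1/5}\Gamma^{4/5}.$$

**(ii)** Each of the following is at most $C\Gamma$:
$$\|e^{2\kappa t}\vartheta\|_{L^\infty},\qquad \|e^{\kappa t}h\|_{L^\infty_xL^2_t},\qquad \|e^{\kappa't}z\|_{L^\infty_xL^2_t},\qquad \|\underline h\|_{L^2_xL^\infty_t},$$
$$\|e^{\kappa t}(h,\dot h,\nabla h,z,\dot z,\nabla z)\|_{L^2},\qquad \|e^{2\kappa t}(\nabla\vartheta,m)\|_{L^2_xL^\infty_t}.$$

**(iii)** If $s_{\max}=\infty$, then as $s\to\infty$, $\gamma$ converges in $\mathsf B^1\subset C^0\cap\mathsf H^1$ to a metric and $\underline H$ converges in $\mathsf B^0$. If also $\kappa=\frac12$, then $e^tM$ converges in $L^2$ and the Hawking mass converges.

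**(iv)** If $\kappa=n=\frac12$ and $\|e^{3t/2}(a,b)\|_{L^2}\le\Gamma$, which are the weights of [AS], then also
$$\|e^{t/2}z\|_{L^\infty_xL^2_t}+\|e^{t/2}\partial_t(e^th,e^tz)\|_{L^2}+\|e^t(h,z)\|_{L^4_xL^\infty_t}\le C\Gamma .$$

For a Schwarzschild reference and $\varepsilon=\Gamma$, parts (ii) and (iv) give all the estimates of [AS, Theorem 5.3]. Section 6 checks that the hypotheses of that theorem imply ours.

**Theorem B.** Take the Minkowski cone as reference. For every $\varepsilon>0$ there are cones of each of the following kinds, with all the norms in (12) at most $\varepsilon$.

1. $\|s^2(\beta,\rho,\sigma,\underline\beta)\|_{L^2(\mathcal N)}\le\varepsilon$, but $s_{\max}\le1+\varepsilon$ and $\inf\operatorname{tr}\chi=-\infty$.
2. The same flux bound holds and $s_{\max}=\infty$, but $\sup s^2|\operatorname{tr}\chi-2/s|\ge1/\varepsilon$.
3. $\|s^{1/2}(\alpha,\beta,\rho,\sigma)\|_{L^2(\mathcal N)}+\|\underline\beta\|_{L^2(\mathcal N)}\le\varepsilon$ and $s_{\max}=\infty$, but $\sup|E|\ge1/\varepsilon$.

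## 3. Function spaces

Let $I=[t_I,t_I+\ell]$ with $\ell\le1$. An unadorned norm is that of $L^2(I\times S)$, and $L^2\mathsf H^q$ means $L^2(I;\mathsf H^q)$. All fields are smooth. Constants in §§3–4 do not depend on $\ell$.

For a Banach space $\mathcal Y$ of functions on $I$ and $i\in\{0,1\}$, use the vector-valued Besov norm
$$\|U\|_{\mathsf B^i(\mathcal Y)}=\sum_{k\ge0}2^{ik}\|\Delta_kU\|_{L^2_x\mathcal Y}.$$
The $\Delta_k$ are inhomogeneous Littlewood–Paley projections on $\mathbb R^2$. The norm is transferred to $S$ by a fixed finite atlas and partition of unity.

Let $\mathcal T:\mathcal Y_1\times\mathcal Y_2\to\mathcal Y_3$ be bounded and bilinear. By Bernstein's inequality,
$$\|\Delta_{k'}\mathcal T(\Delta_kU,\Delta_lV)\|_{L^2_x\mathcal Y_3}\lesssim2^{\min(k,l,k')}\|\mathcal T\|\,\|\Delta_kU\|_{L^2_x\mathcal Y_1}\|\Delta_lV\|_{L^2_x\mathcal Y_2}.\tag{13}$$
The left side vanishes unless the two largest indices differ by $O(1)$. Summing gives
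$$\|\mathcal T(U,V)\|_{\mathsf B^i(\mathcal Y_3)}\lesssim\|\mathcal T\|\,\|U\|_{\mathsf B^1(\mathcal Y_1)}\|V\|_{\mathsf B^i(\mathcal Y_2)}.\tag{14}$$

Let $\mathbb E_j$ average in $t$ over each of the $2^j$ equal cells of $I$. Put $Q_0=\mathbb E_0$ and $Q_j=\mathbb E_j-\mathbb E_{j-1}$. Give $C^{1/4}(I)$ the norm $\sup|\cdot|+\ell^{1/4}[\,\cdot\,]_{1/4}$. Define
$$\|U\|_{X^i}^2=\sum_{j\ge0}\|Q_jU\|^2_{\mathsf B^i(L^2(I))},\qquad \mathcal V^i=\mathsf B^i(C^{1/4}(I)),\qquad \mathcal C^i=\mathsf B^i(C(I)).$$
Orthogonality and the inequalities of Minkowski and Bernstein give
$$\|U\|_{L^\infty_xL^2_t}\lesssim\|U\|_{X^1},\qquad \|U\|_{L^2\mathsf H^i}\lesssim\|U\|_{X^i}\lesssim\|U\|_{\mathsf B^i(L^2)}\lesssim\min\big(\ell^{1/2}\|U\|_{\mathcal C^i},\|U\|_{L^2\mathsf H^{i+1/2}}\big).$$
We use these embeddings without comment.

**Lemma 2.** Multiplication is bounded as a map
$$\mathcal V^1\times\mathcal V^i\to\mathcal V^i,\qquad \mathcal V^1\times X^i\to X^i,\qquad \mathcal V^0\times X^1\to X^0 .$$
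Moreover,
$$\Big\|\int_{t_I}^tU\Big\|_{\mathcal V^i}\lesssim\ell^{1/2}\|U\|_{X^i},\qquad \Big\|\int_{t_I}^tU\otimes V\Big\|_{\mathcal C^i}\lesssim\|U\|_{X^1}\|V\|_{X^i},\tag{15}$$
$$\|U\otimes U\|_{X^0}\lesssim\big(\|U(t_I)\|_{L^2}+\|\dot U\|\big)\|U\|_{L^2\mathsf H^1}.\tag{16}$$

*Proof.* The first product bound is (14). For functions of $t$ alone, we claim
$$\|Q_j(\varphi Q_{j'}v)\|_{L^2}\lesssim2^{-|j-j'|/4}\|\varphi\|_{C^{1/4}}\|v\|_{L^2},\qquad \Big\|\int_{t_I}^tQ_jv\Big\|_{C^{1/4}}\lesssim\ell^{1/2}2^{-j/4}\|v\|_{L^2},$$
$$\sup_t\Big|\int_{t_I}^tQ_ju\,Q_{j'}v\Big|\lesssim2^{-|j-j'|/2}\|u\|_{L^2}\|v\|_{L^2}.$$

For $j>j'$ the first bound follows from $Q_j(\varphi Q_{j'}v)=(Q_j\varphi)Q_{j'}v$. The case $j<j'$ is its adjoint, and $j=j'$ is trivial.

For $j\ge1$, $Q_jv$ has mean zero on each cell of generation $j-1$. Hence
$$\Big|\int_{t'}^tQ_jv\Big|\lesssim\min(|t-t'|,2^{-j}\ell)^{1/2}\|v\|_{L^2},$$
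which also holds for $j=0$ and gives the second bound.

For the third, take $j<j'$. Complete cells of generation $j'-1$ contribute zero. On the one remaining cell, use $|Q_ju|\le(2^j/\ell)^{1/2}\|u\|_{L^2}$ and Cauchy–Schwarz.

Insert the two bilinear bounds in (14), apply the linear one to each $\Delta_kQ_jU$, and sum over $j,j'$. This proves everything except (16).

By (13), the left side of (16) is bounded by a constant times $\sum_{k\le l}2^k\|\Delta_kU\|_{L^2_xL^\infty_t}\|\Delta_lU\|$. Now use $\|\Delta_kU\|_{L^2_xL^\infty_t}\le\|\Delta_kU(t_I)\|_{L^2}+\|\Delta_k\dot U\|$ and Schur's test. ∎

In particular, suppose two frames $E,E'$ and their inverses are bounded in $\mathcal V^1$. Then their connections satisfy
$$\|\nabla U\|_{X^0}\lesssim\|U\|_{X^1},\qquad \|(\nabla-\nabla')U\|_{X^0}\lesssim\|E-E'\|_{\mathcal V^1}\|U\|_{X^1}.\tag{17}$$

## 4. The elliptic estimate

**Lemma 3.** Let $E^0$ be a $t$-independent frame with $\|(E^0)^{\pm1}\|_{\mathsf H^{3/2}}\le\Lambda'$, and let $\|E-E^0\|_{\mathcal V^1}$ be sufficiently small in terms of $\Lambda'$. Let $\mathcal P$ be $\mathcal D$ on one-forms, or $\operatorname{div}$ on traceless symmetric tensors. Suppose
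$$\mathcal PU=\dot P+J+F .$$
Then for $0<\nu\le\frac14$ and every $N\ge1$,
$$\|U\|_{X^1}\lesssim_{\Lambda',\nu}\mathcal L_N(U)+N^{-\nu}\Big(\|\dot P\|^{1-\nu}\|P\|_{L^2\mathsf H^1}^\nu+\|J\|_{L^2\mathsf H^\nu}\Big)+\|F\|_{X^0},$$
where
$$\mathcal L_N(U)=N^\nu\|\dot U\|^\nu\|U\|_{L^2\mathsf H^1}^{1-\nu}+(N/\ell)^\nu\|U\|_{L^2\mathsf H^{1-\nu}}.$$

*Proof.* Put $\tau_j=2^j/\ell$. For a function $f(t)$,
$$\|Q_jf\|\lesssim\min(\|f\|,\tau_j^{-1}\|\dot f\|)\quad(j\ge1),\qquad \|Q_j\dot f\|^2\lesssim\min(\|\dot f\|^2,\tau_j\|f\|\|\dot f\|)\quad(j\ge0).$$
The first is Poincaré's inequality. The second follows by summing $(\operatorname{osc}_cf)^2\lesssim\|f\|_{L^2(c)}\|\dot f\|_{L^2(c)}$ over the cells $c$ of generation $j$.

Apply these to each spatial Fourier mode, sum the geometric series in $j$, and use Hölder's inequality over the modes. This yields
$$\sum_{j\ge0}(N\tau_j)^{2\nu}\|Q_jU\|^2_{L^2\mathsf H^{1-\nu}}\lesssim\mathcal L_N(U)^2,\qquad \sum_{j\ge0}\tau_j^{-2\nu}\|Q_j\dot P\|^2_{L^2\mathsf H^\nu}\lesssim\|\dot P\|^{2-2\nu}\|P\|^{2\nu}_{L^2\mathsf H^1}.\tag{18}$$

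*Constant coefficients.* Let $\mathcal P$ be a homogeneous first-order elliptic operator with constant coefficients on $\mathbb R^2$. Split $\sum_k2^k\|\Delta_kQ_jU\|$ at $2^k=N\tau_j$. Use Cauchy–Schwarz below the splitting point and ellipticity above it. The sum is at most a constant times
$$(N\tau_j)^\nu\|Q_jU\|_{L^2\mathsf H^{1-\nu}}+(N\tau_j)^{-\nu}\|Q_j(\dot P+J)\|_{L^2\mathsf H^\nu}+\|Q_jF\|_{\mathsf B^0(L^2)}.$$
Square, sum in $j$, and apply (18).

*Variable coefficients.* In a chart, the operator associated with $E^0$ is $\mathcal P^0=c^i\partial_i+c'$, with $c^i$ bounded in $\mathsf H^{3/2}$ and $c'$ bounded in $\mathsf H^{1/2}$. Take cutoffs $\varphi,\tilde\varphi$ at scale $\varrho$ around $x_0$, with $\tilde\varphi=1$ on the support of $\varphi$.

The function $\tilde\varphi(c^i-c^i(x_0))$ is $O(1)$ in $\mathsf H^{3/2}$ by scaling. It is $O(\varrho^{3/2})$ in $L^2$ because $\mathsf H^{3/2}\subset C^{1/2}$. By interpolation it is $O(\varrho^{1/2})$ in $\mathsf B^1$.

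Apply the constant coefficient estimate to $c^i(x_0)\partial_i(\varphi U)$, and put all the errors in $F$. By Lemma 2 and (17), replacing $\mathcal P$ by $\mathcal P^0$ and freezing $c^i$ costs
$$C\big(\varrho^{1/2}+\|E-E^0\|_{\mathcal V^1}\big)\|\varphi U\|_{X^1}.$$
This is absorbed once $\varrho$ is fixed small.

By (13) and Lemma 2, the terms $c'\varphi U$ and $[\mathcal P,\varphi]U$ are bounded in $X^0$ by $C_\varrho\|U\|_{L^2\mathsf H^{1/2}}\lesssim\mathcal L_N(U)$. Summing over a finite partition of unity finishes the proof. ∎

## 5. Proof of Theorem A

Fix $\lambda$ with $\max(\kappa',\kappa/2)<\lambda<\kappa$. We will choose $\delta,\eta$ small, and finally $\varepsilon_0$. In Steps 1–4, constants implicit in $\lesssim$ depend only on the fixed data of the theorem. Constants that also depend on $\delta$ are written $C_\delta$.

### Step 1. The bootstrap assumption

Fix $0<T<\log s_{\max}$ and put $\ell=\min(\delta,T)$. Call $I\subset[0,T]$ *admissible* if it has length $\ell$, and write $p=p_I=e^{-\lambda t_I}$. Define
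$$\mathfrak h(T)=\delta^{-1/2}\sup_Ip_I^{-1}\|h\|_{X^1(I)}.$$
Rescaling $I$ to $[0,1]$ shows that $\mathfrak h$ is continuous in $T$ and tends to $0$ as $T\to0$. Assume $\mathfrak h\le\eta$, and put $G=\Gamma+\mathfrak h\lesssim1$.

The *chain* consists of the admissible intervals $[0,\ell],[\ell,2\ell],\dots$, completed by $[T-\ell,T]$. Along it, $\sum\delta p_I\lesssim1$. Iteration gives a discrete Gronwall principle for $y\ge0$ and constants $c,d\ge0$:
$$y(t)\le y(t_I)+c\,\delta p_I\,(y(t_I)+d)\ \text{ for all }I\text{ and }t\in I\quad\Longrightarrow\quad y\le e^{Cc}(y(0)+d).\tag{19}$$

By Lemma 1, the fields $H_*,Z_*,R_*,W_*$ are $O(e^{-t})$ in every $C^k$, and $e^{-t}\le p^2$ on $I$. Also $E_*^{\pm1}$ and $\underline H_*$ are bounded in $\mathcal V^1$. Hence
$$\|H\|_{X^1}\lesssim\delta^{1/2}p,\qquad \sup_x\int_0^T(|H|+|H|^2)\,dt\lesssim1.\tag{20}$$

Let $\tilde E=E(0)E_*(0)^{-1}E_*$, with connection $\tilde\nabla$. Then $\tilde E^{\pm1}$ is bounded in $\mathsf H^{3/2}$, and $\|\tilde E-E_*\|_{\mathsf H^{3/2}}\lesssim\Gamma$. The difference $f=E-\tilde E$ vanishes initially and solves $\dot f=-fH-\tilde Eh$. For small $\delta$, Lemma 2 gives
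$$\|f-f(t_I)\|_{\mathcal V^1}\lesssim\delta p\|f(t_I)\|_{\mathsf B^1}+\delta^{1/2}\|h\|_{X^1}.\tag{21}$$
By (19), $\|f\|_{\mathcal V^1}\lesssim\mathfrak h$. So $\|E-\tilde E(t_I)\|_{\mathcal V^1}\lesssim\eta+\delta$.

For small $\eta,\delta$, it follows that $E^{\pm1}$ is bounded in $\mathcal V^1$, that $dA_\gamma$ is comparable to the round measure, and that Lemma 3 applies on every admissible interval. With $\mathfrak d=\nabla-\nabla_*$, (17) gives
$$\|\mathfrak d(H_*,Z_*,R_*)\|_{X^0}\lesssim Gp^2.\tag{22}$$

Subtracting the reference equations from (1) gives
$$\dot h+h=-Hh-hH_*-a,\qquad \dot z+z=-2Hz-2hZ_*-b,\qquad \dot\vartheta+\vartheta=-(2H_*+h)\cdot h.\tag{23}$$
Use Gronwall's inequality on each generator, (20), and Young's convolution inequality with $\kappa<1$. For $U=h$ and $U=z$ we obtain, on $[0,T]$,
$$\|e^{\kappa t}U\|_{L^2_xL^\infty_t}+\|e^{\kappa t}(U,\dot U)\|_{L^2}\lesssim\Gamma.\tag{24}$$
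In case (α), the bound for $h$ holds with $\varepsilon$ in place of $\Gamma$.

On an admissible interval define $[U]=\|\dot U\|+\delta^{-1}\|U\|$, adding $\|U(0)\|_{\mathsf H^{1/2}}$ if $t_I=0$. Then $[h]+[z]\le C_\delta\Gamma p$, and $[h]\le C_\delta\varepsilon p$ in case (α).

Since either $t_I=0$ or $\ell=\delta$, integrating $\partial_t\|U\|^2_{\mathsf H^{1/2}}$ gives
$$\|U\|^2_{L^\infty\mathsf H^{1/2}}\lesssim[U]^2+[U]\,\|U\|_{L^2\mathsf H^1}.\tag{25}$$
Interpolating $\mathsf H^{1-\nu}$ between $\mathsf H^{1/2}$ and $\mathsf H^1$, we deduce
$$\mathcal L_N(U)\lesssim N^\nu\big([U]^\nu\|U\|_{L^2\mathsf H^1}^{1-\nu}+[U]^{2\nu}\|U\|_{L^2\mathsf H^1}^{1-2\nu}\big).$$
Young's inequality now gives two bounds:
$$\mathcal L_N(U)\le c\|U\|_{X^1}+C_cN[U]\qquad\text{for any }c>0,\tag{26}$$
$$\mathcal L_N(U)\lesssim N\|U\|_{L^2\mathsf H^1}+N^{-1/4}[U]\qquad\text{if }\nu=\tfrac14.\tag{27}$$

### Step 2. Torsion, conjugate second fundamental form and mass aspect

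We prove that
$$\|z\|_{X^1}+\|w\|_{X^0}\le C_\delta Gp,\qquad \|\underline h\|_{\mathcal V^0}\le C_\delta G.\tag{28}$$
No smallness of $\Gamma$ is used. Put
$$y(t)=e^{\lambda t}\|m(t)\|_{\mathsf B^0}+\|\underline h(t)\|_{\mathsf B^0},\quad Y=y(t_I)+G,\quad u=\|z\|_{X^1},\quad v=\|w\|_{X^0}.$$
By (16) and (24), $\|Z\otimes Z-Z_*\otimes Z_*\|_{X^0}\lesssim pu$. This bound is linear in $u$.

The difference of (9) is
$$\dot m+m=H\diamond w+h\diamond W_*+z\diamond\nabla H+Z_*\diamond(\nabla h+\mathfrak dH_*)+\diamond(Z\otimes Z-Z_*\otimes Z_*),$$
and (4) gives $\dot{\underline h}=\diamond w$. Therefore (15), (20) and (22) imply
$$\|e^{t-t_I}m-m(t_I)\|_{\mathcal C^0}\lesssim p(u+v+pG),\qquad \|\underline h-\underline h(t_I)\|_{\mathcal V^0}\lesssim\delta^{1/2}v.\tag{29}$$
Consequently
$$\|m\|_{X^0}+\|H\otimes\underline h\|_{X^0}+\|h\otimes\underline H_*\|_{X^0}\lesssim pY+\delta^{1/2}(u+v).$$
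The remaining components of $w$ are $O(u+pG)$ in $X^0$. Hence $v\lesssim u+pY$ for small $\delta$.

The difference of (3) then reads
$$\mathcal Dz=(-r_1,r_2)+F_z,\qquad F_z=\diamond m+H\diamond\underline h+h\diamond\underline H_*+\diamond\mathfrak dZ_*,\tag{30}$$
with $\|F_z\|_{X^0}\lesssim pY+\delta^{1/2}u$.

Next we estimate a primitive of $r$. The difference of (11) is $\mathcal D'r=\dot q+q'$, where
$$q=\underline b+2\hat{\underline h}Z+2\hat{\underline H}_*z,$$
$$q'=\theta\underline b+\vartheta\underline B_*+Z\diamond(r,w,\underline h)+z\diamond(R_*,W_*,\underline H_*)+\diamond\mathfrak dR_* .$$
Put $\Xi=Y+u/p$. We have $\|Z\|_{L^\infty_xL^2_t}\lesssim1+\Xi$ and $\|\underline h\|_{L^2_xL^\infty_t}+\|w\|+\|r\|\lesssim\Xi$. Thus
$$\|q\|+\|q'\|_{L^2_xL^1_t}\lesssim\|\underline b\|+\Xi+\Xi^2 .$$

Choose $t'\in I$ with $\ell^{1/2}\|q(t')\|_{L^2}\le\|q\|$, and set $P=\int_{t'}^tr$. This is a pair of scalars, so $\partial_t\nabla P=\nabla r-H\nabla P$. Hence
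$$\mathcal D'P=q-q(t')+\int_{t'}^t(q'+H\diamond\nabla P).$$
On each sphere, $\|\mathcal D'P\|_{L^2(\gamma)}=\|\nabla P\|_{L^2(\gamma)}$ by Stokes' theorem. The term containing $H$ is absorbed by (20). We obtain
$$\|P\|_{L^2\mathsf H^1}\lesssim\|\underline b\|+\Xi+\Xi^2\lesssim e^{nt_I}(\Xi+\Xi^2).\tag{31}$$

Fix $\nu\in(0,\frac14]$ with $\kappa(1-\nu)-n\nu\ge\lambda$. Since $\|r\|\lesssim\Gamma e^{-\kappa t_I}$ and $\Gamma\le\Lambda$,
$$\|r\|^{1-\nu}\|P\|^\nu_{L^2\mathsf H^1}\lesssim p\big(\Gamma^{1-\nu}\Xi^\nu+\Gamma^{1-2\nu}\Xi^{2\nu}\big)\le p(c\,\Xi+C_c\Gamma)$$
for any $c>0$.

Apply Lemma 3 to (30) with $N=1$, and use (26). Taking $c$ and $\delta$ small and absorbing the multiples of $u$, we get $u+v\le C_\delta pY$. Then (29) gives $y(t)\le y(t_I)+C_\delta p(y(t_I)+G)$ on $I$. By (19), $y\le C_\delta G$. This proves (28).

### Step 3. An auxiliary estimate in case (β)

We show that in case (β),
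$$\|h\|_{L^2\mathsf H^1}\le C_\delta\varepsilon p.\tag{32}$$

The map $U\mapsto\operatorname{div}_*U+UZ_*$ on traceless symmetric tensors is a complex-linear Cauchy–Riemann operator on the bundle of quadratic differentials. That bundle has degree $-4$, so the operator has no kernel. Its coefficients converge as $t\to\infty$ to those of an operator of the same kind. By ellipticity and compactness of $[0,\infty]$,
$$\|U\|_{\mathsf H^1}\lesssim\|\operatorname{div}_*U+UZ_*\|_{L^2}\qquad\text{uniformly in }t.$$

Put $\check E=E-E_*$, $h_1=|h|+|\partial h|$ and
$$D=e^{\lambda t}(|\vartheta|+|\partial\vartheta|+|z|)+|\check E|+|\partial\check E| .$$
The difference of (2) gives, pointwise on $I\times S$,
$$|\operatorname{div}_*\hat h+\hat hZ_*|\lesssim|\check E|h_1+(|h|+p)D+|b| .$$
In case (β), $|\check E|\lesssim\eta+\varepsilon$, so the first term can be absorbed. Thus
$$\|h_1\|\lesssim p\big(\varepsilon+\|D\|_{L^2_xL^\infty_t(I)}\big).$$

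Now integrate the equations for $z$ and $\vartheta$ in (23), the equation $\partial_t\check E=-\check EH-E_*h$, and the angular derivatives of the last two. Using (20),
$$D(t)\lesssim D(0)+\int_0^t\big(e^{\lambda t'}|b|+(1+e^{\lambda t'}|h|)h_1\big)\,dt' .$$
The initial term and the $b$ term are $O(\varepsilon)$ in $L^2_x$, since $\lambda<\kappa$. Also $\|1+e^{\lambda t}|h|\|_{L^\infty_xL^2_t(I)}\lesssim\delta^{1/2}$. After absorbing the contribution of $I$ itself, we get
$$\|h_1\|_{L^2(I\times S)}\lesssim p_I\Big(\varepsilon+\sum_{I'}\|h_1\|_{L^2(I'\times S)}\Big),$$
where $I'$ runs over the chain intervals with $t_{I'}<t_I$. Since $\prod(1+Cp_{I'})\le C_\delta$, induction along the chain proves (32).

### Step 4. Closing the bootstrap

The difference of (8) is $\operatorname{div}\hat h=\dot z+J+F$, where
$$J=2z+H\diamond z+h\diamond Z_*+\diamond(\tilde\nabla-\nabla_*)H_*,\qquad F=\tfrac12\nabla\vartheta+\diamond(\nabla-\tilde\nabla)H_* .$$
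We have $\|J-2z\|_{L^2\mathsf H^{1/4}}\le C_\delta Gp^2$. This follows from the product rule $\mathsf H^1\cdot\mathsf H^{1/2}\subset\mathsf H^{1/4}$, from (25) and (28), and from $\|\tilde E-E_*\|_{\mathsf H^{3/2}}\lesssim\Gamma$.

Lemma 3 with $\nu=\frac14$ and (17) give, for every $N\ge1$,
$$\|h\|_{X^1}\lesssim\mathcal L_N(\hat h)+N^{-1/4}\big(\|\dot z\|+\|z\|_{L^2\mathsf H^1}+C_\delta Gp^2\big)+\|\vartheta\|_{X^1}+p^2\|f\|_{\mathcal V^1}.\tag{33}$$
By (23) and (15),
$$\|e^{t-t_I}\vartheta-\vartheta(t_I)\|_{\mathcal C^1}\lesssim p\|h\|_{X^1}.\tag{34}$$

Put $y_1(t)=e^{\lambda t}\|\vartheta(t)\|_{\mathsf B^1}+\|f(t)\|_{\mathsf B^1}$ and $\varepsilon_N=N\varepsilon+N^{-1/4}G$. We bound the terms of (33) as follows.

- For the first, use (26) in case (α), and (27) with (32) in case (β).
- The second is at most $C_\delta N^{-1/4}Gp$, by (24) and (28).
- The last two are $O(p\,y_1(t_I)+\delta^{1/2}\|h\|_{X^1})$, by (34) and (21).

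In both cases, for small $\delta$,
$$\|h\|_{X^1}\le C_\delta p\,(y_1(t_I)+\varepsilon_N).$$
Insert this in (21) and (34), and apply (19). The result is
$$\sup y_1+\mathfrak h\le C_\delta\big(N\varepsilon+N^{-1/4}(\Gamma+\mathfrak h)\big).$$

Now $\delta$ and $\eta$ are fixed. Choose $N_0\ge1$ with $C_\delta N_0^{-1/4}\le\frac12$, and take $N=N_0(\Gamma/\varepsilon)^{4/5}$. Then
$$\sup y_1+\mathfrak h\le C\varepsilon^{1/5}\Gamma^{4/5}\le C\varepsilon_0^{1/5}\Lambda^{4/5}.$$
For small $\varepsilon_0$ the right side is less than $\eta/2$. By continuity, these bounds hold for every $T$. This proves (i).

From now on $G\lesssim\Gamma$, and implicit constants may depend on $\delta$.

### Step 5. The full weights: proof of (ii)

Summing (28) along the chain gives the bound for $\|e^{\kappa't}z\|_{L^\infty_xL^2_t}$. Since $\dot{\underline h}=\diamond w$, it also gives the bound for $\underline h$. Summing (29) and (34) with weight $e^{t_I}$, and using $2\lambda<1$, gives
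$$\|\vartheta\|_{\mathcal C^1}+\|m\|_{\mathcal C^0}\lesssim\Gamma p^2.\tag{35}$$

Following [Sh], we next bound the connection one-form $\omega$ in $L^4$. The commutation formula [AS, §3.2] says $\dot\omega+H\omega=\diamond\operatorname{curl}H$. In two dimensions, $\operatorname{curl}H$ is, up to sign, the Hodge dual of the left side of (8). So for one choice of sign, $\omega'=\omega\pm{}^\star Z$ satisfies
$$\dot\omega'+H\omega'=\diamond Z+H\diamond Z .$$
By (20) and (28), $|\omega'(t)|\lesssim1+|\omega'(0)|$. By (25), $\|Z(t)\|_{L^4}\lesssim1$. Hence $\|\omega(t)\|_{L^4}\lesssim1$, and
$$\|\omega\otimes U\|_{L^2}\lesssim\|U\|_{L^2}^{1/2}\|U\|_{\mathsf H^1}^{1/2}.$$
The frame $E$ is uniformly $O(\eta)$-close to the Hölder frame $\tilde E$. Freezing coefficients therefore gives, on each sphere,
$$\|\nabla U\|_{L^2}\lesssim\|U\|_{\mathsf H^1},\qquad \|z\|_{\mathsf H^1}\lesssim\|\mathcal Dz\|_{L^2}+\|z\|_{L^2}.\tag{36}$$

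Put $d_I=[h]+[z]+\|r\|+\Gamma p^2$. By (24) and $2\lambda>\kappa$, we have $\sum e^{2\kappa t_I}d_I^2\lesssim\Gamma^2$ along the chain.

From (33), (26) and (35),
$$\|h\|_{X^1}\lesssim Nd_I+N^{-1/4}\|z\|_{L^2\mathsf H^1}.$$
From (30), (28), (35) and (36),
$$\|F_z\|_{X^0}+\|z\|_{L^2\mathsf H^1}\lesssim d_I+\|h\|_{X^1}.$$
Take $N$ to be a large constant and combine these. Estimating the components of $w$ in $L^2$ with (36), we find
$$\|h\|_{X^1}+\|z\|_{L^2\mathsf H^1}+\|F_z\|_{X^0}+\|w\|\lesssim d_I.\tag{37}$$
This proves the bounds in (ii) that carry the weight $e^{\kappa t}$.

As $2\kappa\le1$, (23) gives
$$e^{2\kappa t}|\vartheta|\lesssim|\vartheta(0)|+\int_0^te^{2\kappa t'}(|h|+e^{-t'})|h|\,dt' .$$
The same holds for $\partial\vartheta$, with the last factor replaced by $|h|+|\partial h|$. Cauchy–Schwarz yields both bounds on $\vartheta$ in (ii).

It remains to bound $m$. Take the difference of (10), and estimate its right side in $L^2_xL^1_t$ with weight $e^{2\kappa t}$. Terms containing a reference factor are $O(\Gamma e^{-(1+\lambda)t_I})$ in $L^2(I\times S)$, so they contribute $O(\Gamma)$. The other terms are $h\diamond w$, $z\cdot\nabla\vartheta$ and $z\diamond z$. They contribute at most a constant times
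$$\|e^{\kappa t}h\|_{L^\infty_xL^2_t}\|e^{\kappa t}w\|_{L^2}+\|z\|_{L^\infty_xL^1_t}\|e^{2\kappa t}\nabla\vartheta\|_{L^2_xL^\infty_t}+\|e^{\kappa t}z\|^2_{L^2_tL^4_x}\lesssim\Gamma .$$

We also use the following trace inequality on an interval $[0,T]$ (compare [AS, §3.5]):
$$\|U\|_{L^4_xL^\infty_t}\lesssim\|U(0)\|_{L^4}+\|\dot U\|_{L^2}+\|U\|_{L^2\mathsf H^1}.\tag{38}$$
It follows by integrating $\partial_t|U|^4$ and using $\|U\|_{L^6(S)}^6\lesssim\|U\|_{L^4(S)}^4\|U\|_{\mathsf H^1}^2$. With $U=e^{\kappa t}z$, it bounds $e^{2\kappa t}(|Z|^2-|Z_*|^2)$ by $C\Gamma$ in $L^2_xL^\infty_t$. This completes (ii).

### Step 6. Proof of (iii)

By (1), (4), (15), (20) and (28), the oscillations on $I$ of $E$ in $\mathsf B^1$ and of $\underline H$ in $\mathsf B^0$ are $O(p_I)$. These are summable along the chain, so both limits exist.

Let $\kappa=\frac12$. Step 5 and Lemma 1 show that $\partial_t\big(e^t(M-|Z|^2)\big)\in L^2_xL^1_t$. By (25) and (37), $e^t\|Z(t)\|_{L^4}^2\to0$. Hence $e^tM$ converges in $L^2$. The Hawking mass equals
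$$\frac1{8\pi}\Big(\frac{\operatorname{Area}(\gamma)}{4\pi}\Big)^{1/2}\int_Se^tM\,dA_\gamma ,$$
so it converges too.

### Step 7. Proof of (iv)

Now $\|e^t(a,b)\|_{L^2_xL^1_t}\lesssim\Gamma$, so (23) gives $\|e^t(h,z)\|_{L^2_xL^\infty_t}\lesssim\Gamma$. Since $\|e^{t/2}H\|_{L^\infty_xL^2_t}\lesssim1$, (23) then gives the bound on $\partial_t(e^th,e^tz)$. The $L^4_xL^\infty_t$ bound is (38) in the variable $1-e^{-t}$.

We claim that
$$\|e^{3t/4}z\|_{L^2\mathsf H^{3/4}}\lesssim\Gamma.\tag{39}$$
Expand $e^tz$ in eigenfields of the round operator $(1-\Delta)^{1/2}$. Let $c(t)$ be a coefficient with eigenvalue $\xi\ge1$. Splitting the integral at $e^t=\xi$,
$$\int e^{-t/2}\xi^{3/2}c^2\,dt\le\int e^{-t}\xi^2c^2\,dt+2\xi\sup c^2\lesssim\xi c(0)^2+\int(e^t\dot c^2+e^{-t}\xi^2c^2)\,dt .$$
Summing over the eigenfields proves (39).

For the remaining bound we may assume $\ell=\delta$, since otherwise (28) suffices. Multiply (30) by $e^{t-t_I}$. By (31) and an integration by parts, $e^{t-t_I}r$ has a primitive whose $L^2\mathsf H^1$ norm is $O(\|\underline b\|+\Gamma)$.

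Apply Lemma 3 to $e^{t-t_I}z$ with $\nu=\frac14$ and $N=e^{t_I}$. By Young's inequality and (37),
$$\|z\|_{X^1}\lesssim e^{t_I}\|\dot z+z\|+e^{t_I/4}\|z\|_{L^2\mathsf H^{3/4}}+d_I+e^{-t_I}(\|\underline b\|+\Gamma).$$
Multiply by $e^{t_I/2}$, square, and sum along the chain. By (39) and the preceding bounds, $\|e^{t/2}z\|_{L^\infty_xL^2_t}\lesssim\Gamma$. This proves Theorem A. ∎

## 6. The hypotheses of Alexakis and Shao imply ours

Only the initial sphere needs comment, because [AS] uses intrinsic norms there. Scale so that its area is $4\pi$. Constants here may depend on the chart constants of [AS].

Their hypotheses and the Gauss equation give $K-1=\operatorname{div}\zeta+V$, with $\|\zeta\|_{L^4}+\|V\|_{L^2}\lesssim\Gamma$. Uniform Sobolev and Poincaré inequalities follow from [AS, §§2.3–2.4]. By Moser iteration, the mean-zero solution of $\Delta\psi=K-1$ satisfies $\|\psi\|_{L^\infty}\lesssim\Gamma$. So $e^{2\psi}g_1$ has curvature $e^{-2\psi}=1+O(\Gamma)$.

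By effective uniformization [KS], a sphere with curvature $1+O(\Gamma)$ in $L^\infty$ is conformal to the round sphere with logarithmic conformal factor $O(\Gamma)$. In a suitable parametrization, $g_1$ is therefore $e^{2\varphi}$ times the round metric, with $\|\varphi\|_{L^\infty}\lesssim\Gamma$. In terms of round operators,
$$-\Delta\varphi=\operatorname{div}\zeta+e^{2\varphi}(1+V)-1 .$$

This first gives $\|\varphi\|_{W^{1,4}}\lesssim\Gamma$. The intrinsic and round $\mathsf H^{\pm1}$ norms of tensors are then equivalent. By interpolation, so are the $\mathsf H^{1/2}$ and $\mathsf B^0$ norms. The equation now gives $\|\varphi\|_{\mathsf H^{3/2}}\lesssim\Gamma$.

With $E(0)=e^{-\varphi}\mathbf 1$, the hypotheses of Theorem A(iv) hold, with both parameters $\varepsilon,\Gamma$ equal to a constant multiple of the $\Gamma$ of [AS].

## 7. Proof of Theorem B

We use the following form of the characteristic existence theorem. Take smooth metrics $g_s$ satisfying the Raychaudhuri equation $\partial_s\operatorname{tr}\chi=-|\chi|^2$, and prescribe $\zeta,\underline\chi$ on the initial sphere. Complete these by data on a transverse null hypersurface. Then they are induced by a smooth vacuum metric on a one-sided neighbourhood of $\mathcal N$ ([R, L]; see [CC, §2] for infinite parameter intervals).

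Along $\mathcal N$, $Z$ is determined by the linear ODE (8). Then $\underline H$ is determined by the linear ODE (4), with $R_1$ eliminated by (7). So we may instead prescribe them on any one section. The components $A,B,R,\underline B$ are read off from (1), (2), (3) and (7).

### Examples 1 and 2

We attach a short pulse, of the type introduced by Christodoulou [C], to an exactly flat cone. The angular profile of the pulse has small capacity.

*The flat cone.* Fix $c>0$ and $x_0\in S$, and let $\varrho$ be the distance from $x_0$. Let $0\le\psi\le1$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\psi_k=\psi(-k^{-1}\log\varrho),\qquad u_k=c(1-\cos\varrho)\psi_k .$$
For $i\ge1$, $|\partial^i\psi_k|\lesssim k^{-1}\varrho^{-i}$, with support in $e^{-2k}\le\varrho\le e^{-k}$. Hence, as $k\to\infty$, $u_k\to0$ in $\mathsf H^3$ and $\partial^2u_k-c\psi_k\mathbf 1\to0$ uniformly.

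Let $\Sigma_k\subset\mathbb R^3$ be the radial graph of $1+u_k$. Its metric tends to the round one in $\mathsf H^2$ and is bounded in $C^1$. Take $E$ symmetric and positive. In that frame its shape operator satisfies
$$\mathcal S=(1-c\psi_k)\mathbf 1+o(1)\ \text{ uniformly},\qquad \varepsilon_k:=\|\mathcal S-\mathbf 1\|_{\mathsf H^1}+\sup(\operatorname{tr}\mathcal S-2)_+\to0 .$$
The outgoing null normals of $\Sigma_k$ in Minkowski space give flat cone data
$$\chi^\flat=\mathcal S(\mathbf 1+(s-1)\mathcal S)^{-1},\qquad \underline\chi^\flat=-\chi^\flat,\qquad \zeta^\flat=0 .$$

If $c>1$, the first focal point occurs at $s=1+(c-1)^{-1}+o(1)$. If $c<1$, the cone is infinite, and along the generator through $x_0$,
$$\lim_{s\to\infty}s^2(\operatorname{tr}\chi^\flat-2/s)=-\frac{2c}{1-c}+o(1).$$
Choose $c$ large for Example 1, and $c<1$ close to $1$ for Example 2.

*The pulse.* Put $f=(2+2\varepsilon_k-\operatorname{tr}\mathcal S)^{1/2}$. Then $f\ge\varepsilon_k^{1/2}$, so $f$ is smooth and $\|f\|_{\mathsf H^1}\lesssim\varepsilon_k^{1/2}$.

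Fix a smooth traceless symmetric field $\Psi(y,x)$, compactly supported in $0<y<1$, with $\int_0^1|\Psi|^2dy=1$ for every $x$. To construct one, take finitely many traceless symmetric fields whose squared norms sum to $1$, and multiply them by orthonormal bump functions of $y$.

For small $\ell$, keep the flat cone on $s\ge1+\ell$. On $[1,1+\ell]$ prescribe
$$\hat\chi=\hat\chi^\flat+\ell^{-1/2}f\,\Psi\big((s-1)/\ell,x\big).$$
Solve backwards from $s=1+\ell$ for $\operatorname{tr}\chi$, $E$, $Z$ and $\underline H$, in that order. This produces a smooth cone on which $\alpha,\beta,\rho,\sigma,\underline\beta$ vanish for $s\ge1+\ell$.

Keep $k$ fixed and let $\ell\to0$. In the variable $y=(s-1)/\ell$ the equations give, in every $C^i(S)$,
$$\partial_y\operatorname{tr}\chi=-f^2|\Psi|^2+O(\ell^{1/2}),\qquad \partial_y(E,Z,\underline H)=O(\ell^{1/2}).$$
So the data at $s=1$ converge smoothly to the frame of $\Sigma_k$ and to
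$$\theta=2\varepsilon_k,\quad \hat H=\hat{\mathcal S},\quad Z=0,\quad \underline H=\mathbf 1-\mathcal S,\quad M=\det\mathcal S-\tfrac12(1+\varepsilon_k)\operatorname{tr}\mathcal S .$$
Here $\theta$ is constant, and the other four fields tend to $0$ in $\mathsf H^1$ as $k\to\infty$. All the norms in (12) are therefore small.

Inside the pulse, (2), (3) and (7) give
$$|B|+|R|+|\underline B|\le C\ell^{-1/2}(|f|+|\partial f|)+C_k,$$
with $C$ independent of $k$ and $\ell$. The flux of these components is thus $O(\varepsilon_k^{1/2})+O_k(\ell^{1/2})$. Take $k$ large and then $\ell$ small. This gives Examples 1 and 2.

### Example 3

Fix a smooth traceless symmetric field $\Psi(x)$, and $\psi\in C_c^\infty(0,1)$ with $\int\psi=1$. Take exact Minkowski data at $t=0$ and prescribe
$$\hat H=k^{-1}\psi(t/k)\Psi .$$
Put $\phi=k^{-1}\min(1,e^{k-t})$. For large $k$, the equation $\dot\theta+\theta=-\frac12\theta^2-|\hat H|^2$ has a global solution, which is $O(\phi/k)$ in every $C^i(S)$.

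Lemma 1 applies with constants independent of $k$. With (1) and (7), it gives
$$A,B,R=O(\phi),\qquad \underline H,\underline B=O((1+t)/k).$$
Hence $\|(A,B,R)\|_{L^2}+\|e^{-t/2}\underline B\|_{L^2}=O(k^{-1/2})$. This is the flux in Example 3.

For fixed $x$ the matrices $H(t,x)$ commute, so
$$E(\infty)=\exp\Big(-\int_0^\infty H\,dt\Big)\longrightarrow e^{-\Psi}\qquad(k\to\infty).$$
Choose $\Psi$ with $\sup|e^{-\Psi}|>2/\varepsilon$, and then $k$ large. ∎

## References

- [AS] S. Alexakis, A. Shao, *On the geometry of null cones to infinity under curvature flux bounds*, arXiv:1303.1260.
- [AS2] S. Alexakis, A. Shao, *Bounds on the Bondi energy by a flux of curvature*, J. Eur. Math. Soc. 18 (2016), 2045–2106.
- [B] L. Bieri, *An extension of the stability theorem of the Minkowski space in general relativity*, J. Differential Geom. 86 (2010).
- [C] D. Christodoulou, *The Formation of Black Holes in General Relativity*, EMS, 2009.
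- [CC] P. T. Chruściel, W. Cong, *Gluing variations*, arXiv:2302.06928.
- [CG] S. Czimek, O. Graf, *The canonical foliation on null hypersurfaces in low regularity*, arXiv:1909.07345.
- [KR1] S. Klainerman, I. Rodnianski, *Causal geometry of Einstein-vacuum spacetimes with finite curvature flux*, Invent. Math. 159 (2005).
- [KR2] S. Klainerman, I. Rodnianski, *Sharp trace theorems for null hypersurfaces on Einstein metrics with finite curvature flux*, Geom. Funct. Anal. 16 (2006).
- [KS] S. Klainerman, J. Szeftel, *Effective results on uniformization and intrinsic GCM spheres in perturbations of Kerr*, arXiv:1912.12195.
- [L] J. Luk, *On the local existence for the characteristic initial value problem in general relativity*, arXiv:1107.0898.
- [R] A. Rendall, *Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations*, Proc. Roy. Soc. London A 427 (1990).
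- [S] D. Shen, *Global stability of Minkowski spacetime with borderline decay*, arXiv:2611.36865.
- [Sh] A. Shao, *New tensorial estimates in Besov spaces for time-dependent (2+1)-dimensional problems*, arXiv:1202.1295.
- [W] Q. Wang, *On the geometry of null cones in Einstein-vacuum spacetimes*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).
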